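\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\weaks}{\overset{\ast}{\rightharpoonup}}
\newcommand{\weak}{\rightharpoonup}
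\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Darcy's law with hysteresis as an inviscid limit]{Darcy's law with hysteresis as the inviscid limit of Brinkman's model of tissue growth with non-monotone pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brinkman's model of tissue growth is known to converge to Darcy's model, as the viscosity vanishes, when the pressure increases with the cell density. Adhesion between cells destroys this monotonicity. The formal limit is then ill-posed and the total density can oscillate between several phases. We prove that the limit can still be taken, for two species, in every dimension and for bounded initial data. The pressure law is any $C^1$ function satisfying a nondegeneracy condition, which we verify for all linear combinations of powers and for the van der Waals law. The pressure and the velocity converge strongly, both species obey Darcy's law, and the equation of state is replaced by a mixture of phases with hysteresis. The velocity need not converge in $L^2$, so the usual comparison of energies is not available. Instead, we compare the solution with the limit pressure at a nearby time and use the blow-up of the occupation density of that pressure.
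\end{abstract}

\maketitle

\section{Introduction}

Mechanical models describe a tissue as a fluid of cells which divide, build up pressure and move so as to relieve it. A standard model for two populations, posed in $Q_T=(0,T)\times\R^d$, is
\begin{equation}\label{eq:Brinkman}
\p_t u_\sigma-\DIV(u_\sigma\nabla W_\sigma)=u_\sigma F(p_\sigma),\qquad
\p_t v_\sigma-\DIV(v_\sigma\nabla W_\sigma)=v_\sigma G(p_\sigma),
\end{equation}
where the potential of the common velocity is given by Brinkman's law
\begin{equation}\label{eq:elliptic}
-\sigma\Delta W_\sigma+W_\sigma=p_\sigma,\qquad p_\sigma=\Pi(u_\sigma+v_\sigma).
\end{equation}
Here $\sigma>0$ is the viscosity, $\Pi$ is the pressure law and $F$, $G$ are the growth rates \cite{PV,DPSV}. Setting $\sigma=0$ gives Darcy's law and the cross-diffusion system
\begin{equation}\label{eq:Darcy}
\p_t u-\DIV(u\nabla p)=uF(p),\qquad \p_t v-\DIV(v\nabla p)=vG(p),
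\end{equation}
closed by the equation of state $p=\Pi(u+v)$; see \cite{GPS,Jacobs}. The limit $\sigma\to0$ was justified by David, D\k{e}biec, Mandal and Schmidtchen \cite{DDMS} for $\Pi(\rho)=\rho$, and by Elbar and Skrzeczkowski \cite{ES} for $\Pi(\rho)=\rho^\gamma$. David, Jacobs and Kim \cite{DJK} treated pressures generated by general convex energies, together with the incompressible limit. Continuously many phenotypes are considered in \cite{DMS,LL}. In all these works the pressure is a nondecreasing function of the density.\\

Monotonicity means that cells only repel each other. Real cells also adhere, and for this reason the pressure in multiphase tumour models is often allowed to decrease in some range of densities \cite{BBL,BP}. A simple example is $\Pi(\rho)=\rho^3-\rho^2$. Viscous models of this kind produce patterns of dense and dilute regions \cite{JOBF}. Without viscosity, the total density solves a forward-backward parabolic equation, which is ill-posed. One would like to know whether anything remains of Darcy's law in this regime. To our knowledge the question has been open.\\

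The closest result is due to Plotnikov \cite{Plot94,Plot99}. He studied the equation $\p_t\rho=\Delta W$, $-\sigma\Delta W+W=\Pi(\rho)$, analysed for fixed $\sigma$ by Novick-Cohen and Pego \cite{NCP}, with a cubic-like $\Pi$. He proved that $W$ converges strongly although $\rho$ may oscillate, and that the limit exhibits hysteresis; see also \cite{EP,PS,Skr}. In that equation the flux is linear, so weak convergence of $\nabla W$ is enough. In \eqref{eq:Brinkman} the flux is the product of an oscillating density and a velocity which is only bounded in $L^2$. Since the phases have different densities, one could expect an effective permeability that depends on their microscopic arrangement, as in homogenization. We prove that no such correction appears.\\

We work under the following hypotheses. They contain no monotonicity and only serve to keep the density bounded.

\begin{Ass}\label{ass:main}
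There is $R>0$ such that:
\begin{enumerate}[label=(\Alph*)]
\item $\Pi\in C^1([0,R])$ and $\Pi\le\Pi(R)$. We write $p_H=\Pi(R)$ and $p_m=\min\Pi$.
\item $F,G\in C^1(\R)$ and $F(p_H)\le0$, $G(p_H)\le0$.
\item The initial data are nonnegative, $u^0_\sigma+v^0_\sigma\le R$, and $(u^0_\sigma,v^0_\sigma)\weaks(u^0,v^0)$ in $L^\infty(\R^d)$ as $\sigma\to0$.
\end{enumerate}
\end{Ass}

Let $K_\sigma$ be the fundamental solution of $1-\sigma\Delta$. It is a probability density and $\nabla K_\sigma\in L^1(\R^d)$. Convergence or boundedness in $L^q_{\loc}$ always means in $L^q((0,T)\times B)$ for every ball $B$.

\begin{Def}[Weak solutions to the Brinkman system]\label{def:Brinkman}
A pair of nonnegative measurable functions with $u_\sigma+v_\sigma\le R$ is a weak solution of \eqref{eq:Brinkman}--\eqref{eq:elliptic} if, with $p_\sigma=\Pi(u_\sigma+v_\sigma)$ and $W_\sigma=K_\sigma\ast p_\sigma$,
\begin{equation}\label{eq:weak}
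\int_{Q_T}u_\sigma\big(\p_t\varphi-\nabla W_\sigma\cdot\nabla\varphi+F(p_\sigma)\varphi\big)\diff x\diff t+\int_{\R^d}u^0_\sigma\,\varphi(0,\cdot)\diff x=0
\end{equation}
for all $\varphi\in C_c^\infty([0,T)\times\R^d)$, and the same holds for $v_\sigma$, $G$, $v_\sigma^0$.
\end{Def}

The limit is described by a family of entropies. For a bounded Borel function $h$ we set
\begin{equation}\label{eq:entropy}
e_h(\rho)=-\rho\int_\rho^R\frac{h(\Pi(r))}{r^2}\diff r\quad(0<\rho\le R),\qquad e_h(0)=-h(\Pi(0)).
\end{equation}
On the triangle $\mathcal K=\{y\in[0,\infty)^2:y_1+y_2\le R\}$ we write $\rho=y_1+y_2$ and, for continuous $h$,
$$
\Gamma_h(y)=e_h'(\rho)\big(y_1F(\Pi(\rho))+y_2G(\Pi(\rho))\big),\qquad\Gamma_h(0)=0.
$$
Given a measurable family $\nu_{t,x}$ of probability measures on $\mathcal K$, the average $\int\Phi\diff\nu_{t,x}$ is denoted by $\av{\Phi}(t,x)$.

\begin{Def}[Weak solutions to the Darcy system with hysteresis]\label{def:Darcy}
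A quadruple $(u,v,p,\nu)$ with $p\in L^\infty(Q_T)$ and $\nabla p\in L^2_{\loc}$ is a weak solution of the Darcy system with hysteresis if:
\begin{enumerate}[label=(\roman*)]
\item $(u,v,p)$ solves \eqref{eq:Darcy} with initial data $(u^0,v^0)$, in the sense of \eqref{eq:weak} with $p$ in place of both $W_\sigma$ and $p_\sigma$;
\item a.e.\ in $Q_T$, $u=\av{y_1}$, $v=\av{y_2}$ and $\nu_{t,x}$ is concentrated on $\{\Pi(\rho)=p(t,x)\}$;
\item for every nondecreasing $h\in C^1(\R)$,
\begin{equation}\label{eq:entropy_ineq}
\p_t\av{e_h}-\DIV\big((\av{e_h}+h(p))\nabla p\big)+h'(p)|\nabla p|^2\le\av{\Gamma_h}\quad\text{in }\mathcal D'(Q_T).
\end{equation}
\end{enumerate}
\end{Def}

The set $\mathcal C=\Pi(\{\Pi'=0\}\cup\{0,R\})$ is compact and, by Sard's lemma, negligible. An open interval $I\subset[p_m,p_H]\setminus\mathcal C$ will be called \emph{regular}. For $\xi\in I$ the equation $\Pi(\rho)=\xi$ has finitely many solutions
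$$
0<S_1(\xi)<\dots<S_n(\xi)<R,
$$
which are $C^1$ functions on $I$. They are the \emph{phases} at pressure $\xi$, and $\tau_j=1/S_j$ are their specific volumes. Where $p\in I$, condition (ii) gives
$$
u+v=\sum_{j=1}^n\lambda_j\,S_j(p),\qquad\lambda_j\ge0,\qquad\sum_{j=1}^n\lambda_j=1 .
$$
If $\Pi$ is strictly increasing, (ii) gives the usual equation of state $p=\Pi(u+v)$.

\begin{Def}\label{def:ND}
The law $\Pi$ is nondegenerate if there is no regular interval on which the constant function $1$ is a linear combination of $\tau_1,\dots,\tau_n$.
\end{Def}

Conditions of this type go back to \cite{NCP,Plot94} and are in general hard to check \cite{Skr}. Ours holds for wide classes of laws, with any number of wells.

\begin{proposition}\label{prop:examples}
The law $\Pi$ is nondegenerate in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $\Pi$ is nondecreasing;
\item $\Pi(\rho)=\sum_{i=1}^Nc_i\rho^{\gamma_i}$ with arbitrary real $c_i$ and $\gamma_i\ge1$, or $\Pi$ is the restriction of an entire function;
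\item $\Pi$ is a rational function with $\Pi'(0)\ne0$, for instance the van der Waals law.
\end{enumerate}
\end{proposition}

For fixed viscosity, solutions exist. This is essentially known, since the compactness methods of \cite{BJ13,BJ18} do not require a monotone pressure. A short direct proof is given in Appendix \ref{app:existence}.

\begin{thm}\label{thm:existence}
Under Assumption \ref{ass:main}, system \eqref{eq:Brinkman}--\eqref{eq:elliptic} has a weak solution for every $\sigma>0$.
\end{thm}

The main result of the paper is the following.

\begin{thm}[Inviscid limit with non-monotone pressure]\label{thm:main}
Let $d\ge1$, let Assumption \ref{ass:main} hold and let $\Pi$ be nondegenerate. Let $(u_\sigma,v_\sigma)$ be any weak solutions of \eqref{eq:Brinkman}--\eqref{eq:elliptic}. Every sequence $\sigma\to0$ has a subsequence along which $(u_\sigma,v_\sigma)$ generates a Young measure $\nu$ and
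\begin{align*}
&u_\sigma\weaks u,\quad v_\sigma\weaks v&&\text{in }L^\infty(Q_T),\\
&p_\sigma\to p,\quad W_\sigma\to p&&\text{strongly in }L^q_{\loc}\text{ for }1\le q<\infty,\\
&\nabla W_\sigma\to\nabla p&&\text{strongly in }L^q_{\loc}\text{ for }1\le q<2\text{ and weakly in }L^2_{\loc}.
\end{align*}
The limit $(u,v,p,\nu)$ is a weak solution of the Darcy system with hysteresis.
\end{thm}

To see why \eqref{eq:entropy_ineq} expresses hysteresis, take a law with one well. The next statement is the counterpart, along the flow, of Plotnikov's monotonicity of phase fractions.

\begin{cor}\label{cor:hysteresis}
Let $0\le\alpha<\beta<R$. Suppose that $\Pi$ is strictly increasing on $[0,\alpha]$ and on $[\beta,R]$, and strictly decreasing on $[\alpha,\beta]$. For a solution as in Definition \ref{def:Darcy}, define the densities in the dilute and in the dense phase by
$$
(u_-,v_-)=\av{y\,\one_{\rho\le\alpha}},\qquad(u_+,v_+)=\av{y\,\one_{\rho\ge\beta}}.
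$$
Let $O\subset Q_T$ be open. The inequality
\begin{equation}\label{eq:hysteresis}
\p_t(u_\pm+v_\pm)-\DIV\big((u_\pm+v_\pm)\nabla p\big)\ge u_\pm F(p)+v_\pm G(p)\quad\text{in }\mathcal D'(O)
\end{equation}
holds with the sign $-$ if $\esssup_Op<\Pi(\alpha)$, and with the sign $+$ if $\essinf_Op>\Pi(\beta)$.
\end{cor}

Thus a stable phase loses no mass to the other phases until the pressure reaches the end of its branch. In particular, the limit does not follow Maxwell's rule, under which coexistence would be possible at one pressure only. The next example shows that neither the Young measure nor the restriction $q<2$ can be removed from Theorem \ref{thm:main}.

\begin{proposition}\label{prop:sharp}
Let $F=G=0$, let $\Pi'(\bar\rho)<0$ for some $\bar\rho\in(0,R)$ and fix $t_0\in(0,T)$. There are weak solutions with $v_\sigma=0$ and $u^0_\sigma\to\bar\rho$ strongly in $L^2_{\loc}(\R^d)$ such that, for every ball $B$:
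\begin{enumerate}[label=(\roman*)]
\item $u_\sigma\weaks\bar\rho$, but $\liminf_{\sigma\to0}\int_{t_0}^T\int_B|u_\sigma-\bar\rho|\diff x\diff t>0$;
\item no subsequence of $\nabla W_\sigma$ converges strongly in $L^2((t_0/2,T)\times B)$.
\end{enumerate}
\end{proposition}

The proofs in \cite{DDMS,ES,DJK} compare the dissipation of energy before and after the limit, and conclude that the velocity converges in $L^2$. By Proposition \ref{prop:sharp} this route is closed: phase transitions release energy on sets of vanishing measure. We proceed in two steps. The compactness of the pressure (Section \ref{sec:pressure}) follows Plotnikov's idea of combining compensated compactness with a large family of entropies. For monotone laws, the entropies \eqref{eq:entropy} are those of \cite{DJK}.\\

The main step is the compactness of the velocity (Section \ref{sec:velocity}), which does not use nondegeneracy. Let $\mathfrak m(t,x)$ be the variance of the oscillations of $\nabla W_\sigma$. We use an entropy of Kruzhkov type whose level is the limit pressure at a nearby time $s$. This combines the doubling of the time variable of Otto \cite{Otto} and Carrillo \cite{Carrillo} with the truncation method of Boccardo and Murat \cite{BM}. Formally, and locally in the value of $p$, we obtain
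\begin{equation}\label{eq:formal}
\iint\mathfrak m(t,x)\left[\frac1\delta\int_{|s-t|<\delta}\delta_0\big(p(t,x)-p(s,x)\big)\diff s\right]\diff x\diff t\le C
\end{equation}
uniformly in $\delta$, where $\delta_0$ is the Dirac mass. The difficulty is the term with the time derivative, which has size $1/\delta$ and, without monotonicity, no sign. We write it with a kinetic function, in the spirit of \cite{CP,PS}. After antisymmetrization in $(t,s)$ the levels between $p(t,x)$ and $p(s,x)$ cancel. On the remaining levels the kinetic function lies in a fixed finite-dimensional space, so it is controlled by finitely many smooth entropies. Finally, the bracket in \eqref{eq:formal} is an occupation density of $s\mapsto p(s,x)$. It blows up as $\delta\to0$ merely because $p$ is measurable, and this forces $\mathfrak m=0$.\\

We do not prove uniqueness for the limit system. It cannot hold in the class of Definition \ref{def:Darcy}, because the time $t_0$ in Proposition \ref{prop:sharp} is arbitrary; compare \cite{Terracina}. We also do not know whether \eqref{eq:Darcy} holds in the limit for degenerate laws.

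\section{A priori estimates}\label{sec:apriori}

The total density $\rho_\sigma=u_\sigma+v_\sigma$ satisfies
\begin{equation}\label{eq:sum}
\p_t\rho_\sigma-\DIV(\rho_\sigma\nabla W_\sigma)=\rho_\sigma g_\sigma,\qquad|g_\sigma|\le M,
\end{equation}
where $M$ is the maximum of $|F|$ and $|G|$ on $[p_m,p_H]$. Both $p_\sigma$ and $W_\sigma$ take values in $[p_m,p_H]$, and norms of functions of the pressure are taken on this interval. We write
$$
\mathcal D_\sigma=|\nabla W_\sigma|^2+\sigma|\Delta W_\sigma|^2=|\nabla W_\sigma|^2+\frac{|p_\sigma-W_\sigma|^2}{\sigma}.
$$
Constants denoted by $C$ never depend on $\sigma$.

For fixed $\sigma$, the functions $\nabla W_\sigma$ and $\Delta W_\sigma$ are bounded and $W_\sigma\in L^\infty(0,T;H^2_{\loc}(\R^d))$. By the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL}, the chain rule applies to \eqref{eq:sum}: for every $C^1$ function $\Phi=\Phi(\rho,x)$, evaluated at $(\rho_\sigma,x)$,
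\begin{equation}\label{eq:renorm}
\p_t\Phi-\DIV(\Phi\nabla W_\sigma)=(\rho_\sigma\p_\rho\Phi-\Phi)\Delta W_\sigma-\nabla_x\Phi\cdot\nabla W_\sigma+\rho_\sigma\p_\rho\Phi\,g_\sigma
\end{equation}
in $\mathcal D'(Q_T)$. Here $\nabla_x\Phi$ is the gradient in the second argument.

The measure $\rho\,r^{-2}\diff r$ on $[\rho,R]$ has mass $1-\rho/R$ and concentrates at the origin as $\rho\to0$. Hence, for continuous $h$, we have $e_h\in C([0,R])\cap C^1((0,R])$ and
\begin{equation}\label{eq:e_prop}
|e_h|\le\|h\|_\infty,\qquad\rho\,e_h'(\rho)=e_h(\rho)+h(\Pi(\rho)).
\end{equation}
The last expression vanishes at $\rho=0$. So $\Gamma_h$ is continuous on $\mathcal K$ and $|\Gamma_h|\le2M\|h\|_\infty$.

\begin{lem}\label{lem:entropy}
For every $h\in C^1(\R)$, in $\mathcal D'(Q_T)$,
\begin{multline}\label{eq:entropy_id}
\p_te_h(\rho_\sigma)-\DIV\big((e_h(\rho_\sigma)+h(W_\sigma))\nabla W_\sigma\big)+h'(W_\sigma)|\nabla W_\sigma|^2\\
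+\frac{(h(p_\sigma)-h(W_\sigma))(p_\sigma-W_\sigma)}{\sigma}=\Gamma_h(u_\sigma,v_\sigma).
\end{multline}
\end{lem}
\begin{proof}
Apply \eqref{eq:renorm} to $\Phi(\rho)=e_h(\eps+(1-\eps/R)\rho)$ and let $\eps\to0$. By \eqref{eq:e_prop} and dominated convergence,
$$
\p_te_h(\rho_\sigma)-\DIV(e_h(\rho_\sigma)\nabla W_\sigma)=h(p_\sigma)\Delta W_\sigma+\Gamma_h(u_\sigma,v_\sigma).
$$
Write $h(p_\sigma)=h(W_\sigma)+(h(p_\sigma)-h(W_\sigma))$. Use the product rule for the first term and $\Delta W_\sigma=(W_\sigma-p_\sigma)/\sigma$ for the second.
\end{proof}

\begin{proposition}\label{prop:bounds}
For every ball $B$:
\begin{enumerate}[label=(\Alph*)]
\item\label{est:A} $\int_0^T\int_B\mathcal D_\sigma\diff x\diff t\le C$. In particular, $p_\sigma-W_\sigma\to0$ in $L^2_{\loc}$.
\item\label{est:B} $\int_0^T\int_B\theta(W_\sigma)|\nabla W_\sigma|^2\diff x\diff t\le C\|\theta\|_{L^1(\R)}$ for all nonnegative $\theta\in C_c(\R)$.
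\item\label{est:C} For every $h\in C^1(\R)$ we have $\p_te_h(\rho_\sigma)=\DIV\mathbf j_\sigma+\ell_\sigma$, where $|\mathbf j_\sigma|\le C_h|\nabla W_\sigma|$ and $|\ell_\sigma|\le C_h(1+\mathcal D_\sigma)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\varphi\in C_c^\infty(\R^d)$ be nonnegative and equal to $1$ on $B$. Let $\zeta\in C_c^\infty(0,T)$ satisfy $0\le\zeta\le1$ and $\int|\zeta'|\le2$. For nondecreasing $h$, test \eqref{eq:entropy_id} with $\zeta\varphi^2$. By \eqref{eq:e_prop}, the integral of the two nonnegative terms against $\zeta\varphi^2$ is at most
$$
C\|h\|_\infty\Big(1+\int_{Q_T}\zeta\varphi|\nabla\varphi||\nabla W_\sigma|\diff x\diff t\Big).
$$
For $h(\xi)=\xi$ these two terms add up to $\mathcal D_\sigma$. Young's inequality and the limit $\zeta\uparrow1$ give \ref{est:A}. Taking $h(\xi)=\int_{-\infty}^\xi\theta$ and using \ref{est:A} on a larger ball gives \ref{est:B}. Statement \ref{est:C} is read off from \eqref{eq:entropy_id}.
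\end{proof}

\section{Strong compactness of the pressure}\label{sec:pressure}

We use the standard theory of Young measures \cite[Section 3]{Muller}. A sequence $z_k$ bounded in $L^2$ on a set of finite measure has a subsequence generating a family $\pi_\zeta$ of probability measures such that
\begin{equation}\label{eq:YM}
\liminf_{k\to\infty}\int\Phi(\zeta,z_k(\zeta))\diff\zeta\ge\iint\Phi(\zeta,z)\diff\pi_\zeta(z)\diff\zeta
\end{equation}
for every Carath\'eodory function $\Phi$ bounded from below by an integrable function of $\zeta$. For bounded $\Phi$ the limit exists and equality holds. The barycentre of $\pi$ is the weak limit of $z_k$, and $z_k$ converges in measure if and only if $\pi_\zeta$ is a Dirac mass a.e. If one component converges in measure, the joint Young measure is a product.

From now on we fix a subsequence along which $(u_\sigma,v_\sigma)$ generates a Young measure $\nu$ on $\mathcal K$, and we set $u=\av{y_1}$, $v=\av{y_2}$.

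\begin{proposition}\label{prop:pressure}
If $\Pi$ is nondegenerate, then $p_\sigma$ and $W_\sigma$ converge to the same function $p$ in $L^q_{\loc}$ for all $q<\infty$. Moreover, $\nabla W_\sigma\weak\nabla p$ in $L^2_{\loc}$, and $\nu_{t,x}$ is concentrated on $\{\Pi(\rho)=p(t,x)\}$ for a.e.\ $(t,x)$.
\end{proposition}
\begin{proof}
\emph{Step 1: compensated compactness.} We recall \cite[Lemma 5.1]{Lions}. If $f_k\weaks f$ and $g_k\weaks g$ in $L^\infty(Q_T)$, if $\p_tf_k$ is bounded in $L^1(0,T;W^{-1,1}(B))$ for every ball $B$, and if $\nabla g_k$ is bounded in $L^2_{\loc}$, then $f_kg_k\weaks fg$. By Proposition \ref{prop:bounds} this applies to $e_h(\rho_\sigma)$ and $\varphi(W_\sigma)$ for $h,\varphi\in C^1(\R)$. Since $W_\sigma-p_\sigma\to0$, we obtain
\begin{equation}\label{eq:divcurl}
\av{e_h\,\varphi(\Pi)}=\av{e_h}\av{\varphi(\Pi)}\quad\text{a.e.\ in }Q_T.
\end{equation}
Using a countable dense family and \eqref{eq:e_prop}, we see that outside one null set of points $(t,x)$ this holds for all continuous $h$ and $\varphi$. It then holds for all bounded Borel $\varphi$.

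\emph{Step 2: reduction of the Young measure.} Fix such a point and let $\mu$ be the image of $\nu_{t,x}$ under $y\mapsto\rho$. Suppose that $\Pi$ is not constant $\mu$-a.e. Then there are $k_1<k_2$ such that $\{\Pi\le k_1\}$ and $\{\Pi\ge k_2\}$ both have positive measure. Let $\mu_1$ and $\mu_2$ be the normalized restrictions of $\mu$ to these sets. By \eqref{eq:divcurl},
\begin{equation}\label{eq:same_entropy}
\int e_h\diff\mu_1=\int e_h\diff\mu_2
\end{equation}
for all continuous $h$. For $h=1$ we have $e_h=\rho/R-1$, so $\mu_1$ and $\mu_2$ have the same mean.

Choose a regular interval $I\subset(k_1,k_2)$ and $k\in I$. By dominated convergence, \eqref{eq:same_entropy} also holds for $h=\one_{(k,\infty)}$. Put $\epsilon_j=\sgn\Pi'(S_j(k))$, which does not depend on $k\in I$. If $\Pi(\rho)\ne k$, the set $\{r\in(\rho,R):\Pi(r)>k\}$ is a finite union of intervals. Their left endpoints are the points $S_j(k)>\rho$ with $\epsilon_j=1$, and $\rho$ itself if $\Pi(\rho)>k$. Their right endpoints are the points $S_j(k)>\rho$ with $\epsilon_j=-1$, and $R$. Therefore
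\begin{equation}\label{eq:explicit}
e_h(\rho)=-\one_{\Pi(\rho)>k}-\sum_{j=1}^n\epsilon_j\tau_j(k)\,\rho\,\one_{\rho<S_j(k)}+\frac\rho R ,
\end{equation}
and this is also true at $\rho=0$. Inserting \eqref{eq:explicit} into \eqref{eq:same_entropy} gives
$$
\sum_{j=1}^n\theta_j\tau_j(k)=1,\qquad\theta_j=\epsilon_j\int_{[0,S_j(k))}\rho\diff(\mu_1-\mu_2).
$$
Neither $\mu_1$ nor $\mu_2$ charges $S_j(I)$, so $\theta_j$ does not depend on $k\in I$. This contradicts nondegeneracy.

Hence $p_\sigma$ generates a Dirac mass and converges locally in measure to some $p$. The remaining claims follow from the $L^\infty$ bounds and Proposition \ref{prop:bounds}\ref{est:A}.
\end{proof}

We now verify nondegeneracy. Analyticity has been used before for conditions of this type, see \cite{NCP,BS}.

\begin{proof}[Proof of Proposition \ref{prop:examples}]
Suppose that $\sum_j\theta_j\tau_j=1$ on a regular interval $I$.

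(a) Here $n=1$ and $\tau_1$ is strictly decreasing, which is a contradiction.

(b) In both cases $E(z)=\Pi(e^z)$ extends to an entire function which is bounded on every half-plane $\{\operatorname{Re}z\le c\}$. The functions $z_j=\log S_j$ are holomorphic germs of $E^{-1}$ at a point $\xi_0\in I$. By Gross's star theorem \cite{Gross}, a holomorphic germ of the inverse of an entire function can be continued analytically to infinity along almost every ray issuing from its centre. Choose a ray that works for all $j$. Along it, $\sum_j\theta_je^{-z_j(\xi)}=1$ and $E(z_j(\xi))=\xi$. As $|\xi|\to\infty$, the second relation forces $\operatorname{Re}z_j(\xi)\to+\infty$, which contradicts the first.

(c) View $\Pi$ as a map of the Riemann sphere and let $\mathcal V$ be its finite set of critical values. Take $\xi_0\in I\setminus\mathcal V$ and $j$ with $\theta_j\ne0$. Join $S_j(\xi_0)$ to $0$ by a path which avoids $\Pi^{-1}(\mathcal V)$, except possibly at its end. All branches can be continued meromorphically along the image of this path under $\Pi$. They remain distinct and the relation $\sum_i\theta_i/S_i=1$ persists. At the end of the path $S_j\to0$. The other branches stay outside a disc around $0$ on which $\Pi$ is injective. So exactly one term of the sum is unbounded, which is a contradiction.
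\end{proof}

\section{Strong convergence of \texorpdfstring{$\nabla W_\sigma$}{the velocity} and conclusion}\label{sec:velocity}

The following result holds for every law $\Pi$ allowed by Assumption \ref{ass:main}, degenerate or not.

\begin{proposition}\label{prop:velocity}
If $p_\sigma\to p$ in $L^1_{\loc}$, then $\nabla W_\sigma\to\nabla p$ in $L^q_{\loc}$ for all $1\le q<2$.
\end{proposition}

Under this hypothesis, $W_\sigma\to p$ and $\nabla W_\sigma\weak\nabla p$ in $L^2_{\loc}$, and $\nu_{t,x}$ is concentrated on $\{\Pi(\rho)=p(t,x)\}$. It is enough to argue along a subsequence for which $\nabla W_\sigma$ generates a Young measure $\pi_{t,x}$. We have to show that its variance
$$
\mathfrak m(t,x)=\int_{\R^d}|z-\nabla p(t,x)|^2\diff\pi_{t,x}(z)\in L^1_{\loc}
$$
vanishes. Whenever two times $t$ and $s$ are involved, we abbreviate
$$
a=p(t,x),\qquad b=p(s,x).
$$

Fix a maximal regular interval $I$, with phases $S_1,\dots,S_n$. For $\xi\in I$ define the kinetic function
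$$
f(t,x,\xi)=\sum_{j=1}^n\big\langle\rho\,\one_{\rho<S_j(\xi)}\big\rangle(t,x)\,|\tau_j'(\xi)|.
$$
It is bounded when $\xi$ stays in a compact subset of $I$. Let $h$ be a bounded Borel function with compact support in $I$. Fubini's theorem and the substitutions $r=S_j(\xi)$ in \eqref{eq:entropy} give
\begin{equation}\label{eq:kinetic}
\av{e_h}(t,x)=-\int_Ih(\xi)f(t,x,\xi)\diff\xi.
\end{equation}
Let $V\subset C(I)$ be the linear span of $\tau_1',\dots,\tau_n'$. The coefficient $\av{\rho\,\one_{\rho<S_j(\xi)}}$ can change only when $\xi$ crosses $p(t,x)$, and each $\tau_j'$ has a constant sign. Hence:
\begin{equation}\label{eq:structure}
\begin{minipage}{0.85\textwidth}
on each of the intervals $I\cap(p(t,x),\infty)$ and $I\cap(-\infty,p(t,x))$, the function $f(t,x,\cdot)$ coincides with an element of $V$.
\end{minipage}
\end{equation}

We call an interval $J=(k_-,k_+)$ with $[k_-,k_+]\subset I$ \emph{good} if every element of $V$ which vanishes on $I\cap(k_+,\infty)$, or on $I\cap(-\infty,k_-)$, also vanishes on $J$. The subspaces
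$$
\{\vartheta\in V:\vartheta=0\text{ on }I\cap(k,\infty)\},\qquad\{\vartheta\in V:\vartheta=0\text{ on }I\cap(-\infty,k)\}
$$
depend monotonically on $k$, so they change only finitely many times. Thus all but finitely many points of $I$ belong to a good interval. We fix a good interval $J$ and $\chi\in C_c^\infty(J)$ with $0\le\chi\le1$.

\begin{lem}\label{lem:algebra}
There are finitely many functions $h_l\in C_c^\infty(I)$ and bounded Lipschitz functions $\psi_l$ such that, for a.e.\ $(t,s,x)$,
\begin{multline}\label{eq:algebra}
\int\chi(\xi)\big[\sgn(\xi-a)+\sgn(\xi-b)\big]\big(f(t,x,\xi)-f(s,x,\xi)\big)\diff\xi\\
=\sum_lZ_l\,\big(\av{e_{h_l}}(t,x)-\av{e_{h_l}}(s,x)\big),
\end{multline}
where each $Z_l$ is either $\psi_l(\max\{a,b\})$ or $\psi_l(\min\{a,b\})$.
\end{lem}
\begin{proof}
Write $D(\xi)=f(t,x,\xi)-f(s,x,\xi)$. The bracket vanishes between $a$ and $b$, so the left-hand side equals
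$$
2\int_{\max\{a,b\}}^\infty\chi D\diff\xi-2\int_{-\infty}^{\min\{a,b\}}\chi D\diff\xi .
$$
We treat the first integral; the second is symmetric. Let $I_+=I\cap(k_+,\infty)$. Choose $\vartheta_1,\dots,\vartheta_L\in V$ whose restrictions form a basis of $V|_{I_+}$, and $h_l\in C_c^\infty(I_+)$ with $\int h_l\vartheta_{l'}=\delta_{ll'}$. For $\vartheta\in V$, the function $\vartheta-\sum_l(\int h_l\vartheta)\vartheta_l$ vanishes on $I_+$. Since $J$ is good, it vanishes on $J$. Hence, for all $k\in\R$,
\begin{equation}\label{eq:representation}
\int_k^\infty\chi\vartheta\diff\xi=\sum_l\psi_l(k)\int h_l\vartheta\diff\xi,\qquad\psi_l(k)=\int_k^\infty\chi\vartheta_l\diff\xi .
\end{equation}
Take $k=\max\{a,b\}$. We claim that \eqref{eq:representation} holds with $D$ in place of $\vartheta$. If $k\ge k_+$, both sides are zero. If $k<k_+$, then by \eqref{eq:structure} $D$ coincides with an element of $V$ on $I\cap(k,\infty)$, and this interval contains the supports of all $h_l$. This proves the claim. It remains to use \eqref{eq:kinetic} and to absorb the factor $-2$ into $\psi_l$.
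\end{proof}

Let $\phi\in C_c^\infty(Q_T)$ be nonnegative and supported in $(0,T)\times B$. Let $\omega\in C_c^\infty(-2,2)$ be even and nonnegative, with $\omega=1$ on $[-1,1]$, and put $\omega_\delta(t)=\omega(t/\delta)/\delta$. Define
$$
\Psi(t,s,x)=\phi\Big(\frac{t+s}2,x\Big)\omega_\delta(t-s),\qquad
\Xi(t,s,x)=\phi\Big(\frac{t+s}2,x\Big)\omega_\delta'(t-s).
$$
For small $\delta$, both functions have compact support in $(0,T)^2\times B$. Under the exchange of $t$ and $s$, $\Psi$ is symmetric and $\Xi$ is antisymmetric. The symbol $\iiint$ denotes integration in $(t,s,x)$. Below, $C$ may depend on $\phi$ and $\chi$, but not on $\sigma$, $\delta$, or the parameter $\eta$ introduced later.

\begin{lem}\label{lem:time}
The quantity
$$
\mathcal T_\delta=-\iiint\Xi\int\chi(\xi)\sgn(\xi-b)f(t,x,\xi)\diff\xi
$$
satisfies $|\mathcal T_\delta|\le C$.
\end{lem}
\begin{proof}
Let $\mathcal T_\delta'$ be the same expression with $\sgn(\xi-a)$ in place of $\sgn(\xi-b)$. Its inner integral is bounded and independent of $s$. Integration by parts gives $|\int\Xi\diff s|\le C$, so $|\mathcal T_\delta'|\le C$. By the antisymmetry of $\Xi$,
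$$
\mathcal T_\delta+\mathcal T_\delta'=-\frac12\iiint\Xi\int\chi(\xi)\big[\sgn(\xi-a)+\sgn(\xi-b)\big]\big(f(t,x,\xi)-f(s,x,\xi)\big)\diff\xi .
$$
In view of Lemma \ref{lem:algebra}, it suffices to prove that
\begin{equation}\label{eq:increment}
\Big|\iiint\omega_\delta'(t-s)\,Z\,\big(\av{e_h}(t,x)-\av{e_h}(s,x)\big)\Big|\le C
\end{equation}
for $h=h_l$ and $Z=\phi(\frac{t+s}2,x)Z_l$. For a.e.\ $(t,s)$ the function $Z$ belongs to $H^1_0(B)$, and
$$
|Z|\le C,\qquad|\nabla Z|\le C(1+|\nabla a|+|\nabla b|).
$$
For fixed $\sigma$, the functions $\mathbf j_\sigma$ and $\ell_\sigma$ in Proposition \ref{prop:bounds}\ref{est:C} are bounded. So, for a.e.\ $s<t$,
\begin{align*}
\Big|\int_BZ\big(e_h(\rho_\sigma(t))-e_h(\rho_\sigma(s))\big)\diff x\Big|
&=\Big|\int_s^t\!\!\int_B\big(\ell_\sigma(r)Z-\mathbf j_\sigma(r)\cdot\nabla Z\big)\diff x\diff r\Big|\\
&\le C\int_s^t\!\!\int_B\big(1+\mathcal D_\sigma(r)+|\nabla p(t)|^2+|\nabla p(s)|^2\big)\diff x\diff r,
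\end{align*}
and likewise for $t<s$. Multiply by $|\omega_\delta'(t-s)|\le C\delta^{-2}\one_{|t-s|<2\delta}$ and integrate in $t$ and $s$. Each term on the right depends on at most one of the variables $r,s,t$, and the other two range over a set of measure at most $C\delta^2$. By Proposition \ref{prop:bounds}\ref{est:A}, we obtain \eqref{eq:increment} with $e_h(\rho_\sigma)$ in place of $\av{e_h}$. Now let $\sigma\to0$.
\end{proof}

Let $\sgn_1$ be a smooth, odd, nondecreasing function with $\sgn_1=1$ on $[2,\infty)$ and $\sgn_1'\ge\frac12$ on $[-1,1]$. Put $\sgn_\eta(\xi)=\sgn_1(\xi/\eta)$. The next lemma is the rigorous form of \eqref{eq:formal}.

\begin{lem}\label{lem:doubling}
For all small $\delta$,
$$
\limsup_{\eta\to0}\iiint\Psi\,\chi(a)\sgn_\eta'(a-b)\,\mathfrak m(t,x)\le C.
$$
\end{lem}
\begin{proof}
\emph{Step 1: an entropy with a variable level.} Set
$$
H(\xi,k)=\chi(\xi)\sgn_\eta(\xi-k),\qquad E(\rho,k)=e_{H(\cdot,k)}(\rho).
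$$
Since $\chi(\Pi(r))=0$ for small $r$, the function $E$ is $C^1$ on $[0,R]\times\R$. The following bounds are uniform in $\eta$:
\begin{equation}\label{eq:E_bounds}
|E|,|H|\le1,\qquad\p_\xi H\ge-\|\chi'\|_\infty,\qquad
|\p_kE|\le R\sum_j\int\chi(\xi)\sgn_\eta'(\xi-k)|\tau_j'(\xi)|\diff\xi\le C.
\end{equation}
For a.e.\ $s$, the function $b=p(s,\cdot)$ is bounded and belongs to $H^1_{\loc}(\R^d)$. We apply \eqref{eq:renorm} to $\Phi(\rho,x)=E(\rho,b(x))$. This is justified by mollifying $b$ and removing the mollification at fixed $\sigma$ and $\eta$. With $E=E(\rho_\sigma,b)$ and \eqref{eq:e_prop}, we get
$$
\p_tE-\DIV(E\nabla W_\sigma)=H(p_\sigma,b)\Delta W_\sigma-\p_kE\,\nabla b\cdot\nabla W_\sigma+\big(E+H(p_\sigma,b)\big)g_\sigma .
$$
Since $\sigma\Delta W_\sigma=W_\sigma-p_\sigma$, the lower bound on $\p_\xi H$ gives
$$
H(p_\sigma,b)\Delta W_\sigma\le H(W_\sigma,b)\Delta W_\sigma+\|\chi'\|_\infty\,\sigma|\Delta W_\sigma|^2 .
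$$
Furthermore,
\begin{multline*}
H(W_\sigma,b)\Delta W_\sigma=\DIV\big(H(W_\sigma,b)\nabla W_\sigma\big)-\chi'(W_\sigma)\sgn_\eta(W_\sigma-b)|\nabla W_\sigma|^2\\
-\chi(W_\sigma)\sgn_\eta'(W_\sigma-b)\,\nabla W_\sigma\cdot\nabla(W_\sigma-b).
\end{multline*}
Together with \eqref{eq:E_bounds}, these relations yield, in the sense of distributions in $(t,x)$,
\begin{multline*}
\chi(W_\sigma)\sgn_\eta'(W_\sigma-b)\,\nabla W_\sigma\cdot\nabla(W_\sigma-b)\\
\le-\p_tE+\DIV\big((E+H(W_\sigma,b))\nabla W_\sigma\big)+C\big(1+\mathcal D_\sigma+|\nabla b|^2\big).
\end{multline*}
Test with $\Psi(\cdot,s,\cdot)$ and integrate in $s$. We have $|\Psi|+|\nabla\Psi|+|\p_t\Psi-\Xi|\le C\omega_\delta(t-s)$ and $\int\omega_\delta\le C$. By Proposition \ref{prop:bounds}\ref{est:A},
\begin{equation}\label{eq:step1}
\iiint\Psi\,\chi(W_\sigma)\sgn_\eta'(W_\sigma-b)\,\nabla W_\sigma\cdot\nabla(W_\sigma-b)\le C+\iiint\Xi\,E(\rho_\sigma,b),
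\end{equation}
where $W_\sigma$ and $\rho_\sigma$ are evaluated at $(t,x)$.

\emph{Step 2: the limit $\sigma\to0$.} Keep $\delta$ and $\eta$ fixed. The pair $(W_\sigma,\nabla W_\sigma)$ generates the product of the Dirac mass at $p(t,x)$ and $\pi_{t,x}$. Since $z\cdot(z-\nabla b)\ge-\frac14|\nabla b|^2$, we may apply \eqref{eq:YM} to the left-hand side of \eqref{eq:step1}. Note that
$$
\int z\cdot(z-\nabla b)\diff\pi_{t,x}(z)=\mathfrak m(t,x)+\nabla a\cdot\nabla(a-b).
$$
On the right-hand side the integrand is bounded, and we use \eqref{eq:kinetic}. The result is
\begin{multline}\label{eq:step2}
\iiint\Psi\,\chi(a)\sgn_\eta'(a-b)\big[\mathfrak m(t,x)+\nabla a\cdot\nabla(a-b)\big]\\
\le C-\iiint\Xi\int\chi(\xi)\sgn_\eta(\xi-b)f(t,x,\xi)\diff\xi .
\end{multline}

\emph{Step 3: the limit $\eta\to0$.} As $\Psi$ is symmetric and $\sgn_\eta'$ is even,
\begin{multline*}
2\iiint\Psi\,\chi(a)\sgn_\eta'(a-b)\,\nabla a\cdot\nabla(a-b)\\
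=\iiint\Psi\sgn_\eta'(a-b)\Big[\chi(a)|\nabla(a-b)|^2+\big(\chi(a)-\chi(b)\big)\nabla b\cdot\nabla(a-b)\Big].
\end{multline*}
The first term is nonnegative. The second is bounded by a constant, because $|\xi|\sgn_\eta'(\xi)\le C$ and $\nabla p\in L^2_{\loc}$. Finally, as $\eta\to0$ the right-hand side of \eqref{eq:step2} tends to $C+\mathcal T_\delta$, which is bounded by Lemma \ref{lem:time}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:velocity}]
\emph{Step 1: good values of the pressure.} We claim that $\phi\,\chi(p)\,\mathfrak m=0$ a.e. Otherwise, by Lusin's theorem, there are $c>0$ and a compact set $A\subset Q_T$ of positive measure on which $p$ is continuous, $\phi\ge c$ and $\chi(p)\mathfrak m\ge c$. Let $\varpi$ be a modulus of continuity of $p|_A$ and let $A_x=\{t:(t,x)\in A\}$. For small $\delta$, the integral in Lemma \ref{lem:doubling} is at least
\begin{equation}\label{eq:occupation}
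\frac{c^2}{4\delta\eta}\int_{\R^d}\big|\{(t,s)\in A_x\times A_x:\ |t-s|\le\delta,\ |p(t,x)-p(s,x)|\le\eta\}\big|\diff x .
\end{equation}
Split $A_x$ into the cells
$$
\{t\in A_x:\ i\delta\le t<(i+1)\delta,\ \ i'\eta\le p(t,x)<(i'+1)\eta\},\qquad i,i'\in\mathbb Z .
$$
At most $N=(T/\delta+1)(\varpi(\delta)/\eta+2)$ of them are nonempty. The set in \eqref{eq:occupation} contains the product of each cell with itself. By the Cauchy--Schwarz inequality its measure is at least $|A_x|^2/N$. So \eqref{eq:occupation} is bounded from below by
$$
\frac{c^2}{4(T+\delta)(\varpi(\delta)+2\eta)}\int_{\R^d}|A_x|^2\diff x .
$$
Letting $\eta\to0$ and then $\delta\to0$, this tends to infinity, which contradicts Lemma \ref{lem:doubling}. The claim follows.

Let $U$ be the union of all good intervals contained in all maximal regular intervals. Countably many of them cover $U$, and $\phi$, $\chi$ were arbitrary. Hence $\mathfrak m=0$ a.e.\ on $\{p\in U\}$.

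\emph{Step 2: the remaining values.} The set $[p_m,p_H]\setminus U$ is contained in the union of $\mathcal C$ and a countable set. So it lies in an open set $O$ of arbitrarily small measure. Pass to the limit in Proposition \ref{prop:bounds}\ref{est:B} by \eqref{eq:YM}, and let $\theta\uparrow\one_O$. This gives
$$
\int_0^T\!\!\int_B\one_O(p)\int|z|^2\diff\pi_{t,x}(z)\diff x\diff t\le C|O| .
$$
Therefore $\mathfrak m=0$ a.e.\ on $\{p\notin U\}$ as well.

Thus $\pi_{t,x}$ is the Dirac mass at $\nabla p(t,x)$, and $\nabla W_\sigma\to\nabla p$ locally in measure. The bound in $L^2_{\loc}$ and Vitali's theorem complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:pressure} and \ref{prop:velocity} give the stated convergences and property (ii) of Definition \ref{def:Darcy}. Each nonlinear term in \eqref{eq:weak} is the product of a sequence converging weakly* in $L^\infty$ and one converging strongly in $L^1_{\loc}$. This gives (i). For nondecreasing $h$, drop the last term on the left of \eqref{eq:entropy_id}, which is nonnegative. The flux converges weakly in $L^1_{\loc}$ to $(\av{e_h}+h(p))\nabla p$, and Fatou's lemma applies to $h'(W_\sigma)|\nabla W_\sigma|^2$. This gives (iii).
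\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hysteresis}]
Suppose that $\esssup_Op<\Pi(\alpha)$. If $\alpha=0$ there is nothing to prove. Otherwise choose $k<\Pi(\alpha)$ larger than $\esssup_Op$, $\Pi(0)$ and $\Pi(\beta)$. Take a nondecreasing $h\in C^1(\R)$ which vanishes on $(-\infty,k]$ and is positive on $(k,\infty)$. The set $\{\Pi>k\}$ has two components, one containing $\alpha$ and one containing $R$. Hence, on $\{\Pi\le k\}$,
$$
e_h(\rho)=-\rho\,(c_1+c_2\one_{\rho\le\alpha}),\qquad\Gamma_h(y)=-(c_1+c_2\one_{\rho\le\alpha})(y_1F+y_2G),
$$
with constants $c_1,c_2>0$. In $O$ we have $h(p)=h'(p)=0$. Adding $c_1$ times the equation for $u+v$ to \eqref{eq:entropy_ineq} gives \eqref{eq:hysteresis} with the sign $-$.

If $\essinf_Op>\Pi(\beta)$, choose $k>\Pi(\beta)$ smaller than $\essinf_Op$ and $\Pi(\alpha)$. Take $h$ nondecreasing, zero on $[k,\infty)$ and negative on $(-\infty,k)$. On $\{\Pi\ge k\}$ we now have $e_h(\rho)=c_3\,\rho\,\one_{\rho<\beta}$ and $\Gamma_h(y)=c_3\one_{\rho<\beta}(y_1F+y_2G)$ with $c_3>0$. Subtracting $c_3$ times the equation for $u+v$ from \eqref{eq:entropy_ineq} gives \eqref{eq:hysteresis} with the sign $+$.
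\end{proof}

\begin{rem}
The proofs of Propositions \ref{prop:pressure} and \ref{prop:velocity} use the species only through \eqref{eq:sum}, with an arbitrary bounded function $g_\sigma$. The strong convergence of the pressure and of the velocity therefore holds for any number of species and for any uniformly bounded growth rates, for example rates depending on a nutrient, as long as $\rho_\sigma\le R$.
\end{rem}

\appendix

\section{Proof of Theorem \ref{thm:existence} (fixed viscosity)}\label{app:existence}

We fix $\sigma$ and drop it from the notation where possible. Let
$$
\mathcal X=\{q\in L^\infty(Q_T):p_m\le q\le p_H\}
$$
with the weak* topology. This set is convex, compact and metrizable. For $q\in\mathcal X$ put $w=K_\sigma\ast q$. Then $p_m\le w\le p_H$, the function $\Delta w=(w-q)/\sigma$ is bounded, and $\nabla w$ is bounded and log-Lipschitz in $x$. All these bounds are uniform in $t$ and $q$. We use the standard properties of such vector fields \cite[Chapter 8]{MB}, \cite{DL}. The field $-\nabla w$ has a unique flow $X(t,\cdot)$, which consists of homeomorphisms. The maps $X$ and $X^{-1}$ have a modulus of continuity independent of $q$. For $\varphi\in L^1(\R^d)$,
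\begin{equation}\label{eq:jacobian}
\int\varphi(X(t,\zeta))\mathcal J(t,\zeta)\diff\zeta=\int\varphi(x)\diff x,\qquad
\mathcal J(t,\zeta)=\exp\Big(-\int_0^t\Delta w(r,X(r,\zeta))\diff r\Big),
\end{equation}
as one sees by mollifying $w$. In particular $e^{-C_\sigma t}\le\mathcal J\le e^{C_\sigma t}$.

Extend $\Pi$ by $p_H$ beyond $R$. For each $\zeta$, solve
\begin{equation}\label{eq:ODE}
\dot Y_1=Y_1\Big(\frac{w(t,X(t,\zeta))-P}\sigma+F(P)\Big),\qquad
\dot Y_2=Y_2\Big(\frac{w(t,X(t,\zeta))-P}\sigma+G(P)\Big),
\end{equation}
where $P=\Pi(Y_1+Y_2)$ and $Y(0,\zeta)=(u^0_\sigma,v^0_\sigma)(\zeta)$. Both components stay nonnegative. If $Y_1+Y_2\ge R$, then $P=p_H\ge w$ and $\dot Y_1+\dot Y_2\le0$. So $Y$ stays in $\mathcal K$. Define
$$
(u,v)(t,X(t,\zeta))=Y(t,\zeta),\qquad\Lambda(q)=\Pi(u+v)\in\mathcal X .
$$

We check that $\Lambda$ is continuous. Let $q_k\weaks q$. Since $K_\sigma$ and $\nabla K_\sigma$ are integrable, $w_k(\cdot,x)$ and $\nabla w_k(\cdot,x)$ converge weakly* in time for every $x$. They are also equicontinuous in $x$. The Arzel\`a--Ascoli theorem and the uniqueness of the limit flow give $X_k\to X$ and $X_k^{-1}\to X^{-1}$ locally uniformly. Then $w_k(t,X_k(t,\zeta))\weaks w(t,X(t,\zeta))$ in time for every $\zeta$. This coefficient enters \eqref{eq:ODE} linearly, so the same argument gives $Y_k\to Y$ pointwise. Now write
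$$
(u_k,v_k)-(u,v)=(Y_k-Y)\circ X_k^{-1}+\big(Y\circ X_k^{-1}-Y\circ X^{-1}\big).
$$
The first term tends to zero in $L^1_{\loc}$ by \eqref{eq:jacobian}. So does the second, by \eqref{eq:jacobian} and approximation of $Y$ by continuous functions. Hence $\Lambda(q_k)\to\Lambda(q)$.

By the Schauder--Tychonoff theorem there is $q=\Lambda(q)$. For this $q$, the fraction in \eqref{eq:ODE} equals $\Delta w(t,X(t,\zeta))$ for a.e.\ $(t,\zeta)$. Therefore $\p_t(Y_1\mathcal J)=Y_1\mathcal JF(P)$ and $\p_t(Y_2\mathcal J)=Y_2\mathcal JG(P)$. Multiplying by $\varphi(t,X(t,\zeta))$, integrating by parts in time and using \eqref{eq:jacobian} gives \eqref{eq:weak}. \qed

\begin{rem}\label{rem:construction}
The construction also works for $T=\infty$. For periodic data we may restrict $\mathcal X$ to periodic functions and obtain a periodic solution. Suppose moreover that $F=G=0$, $v^0_\sigma=0$, and $u^0_\sigma$ takes values in an interval $[r_-,r_+]$ on which the pressure law is increasing. If we restrict $\mathcal X$ to functions with values in the image of this interval, then \eqref{eq:ODE} leaves $[r_-,r_+]$ invariant. We obtain a solution with values in $[r_-,r_+]$, and only the restriction of the law to this interval is used.
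\end{rem}

\section{Proof of Proposition \ref{prop:sharp} (phase separation)}\label{app:sharp}

Choose $0<r_-<\bar\rho<r_+<R$ such that $\Pi'<0$ on $[r_-,r_+]$. Let $\varrho^0$ be a smooth nonconstant function on the unit torus $\T^d$, with mean $\bar\rho$ and values in $[r_-,r_+]$. Take $\sigma=1$ and one species. By Remark \ref{rem:construction}, there is a periodic solution $\varrho$ for $t\ge0$ with datum $\varrho^0$. There is also a periodic solution $\tilde\varrho$ with the same datum for the law $-\Pi$, with values in $[r_-,r_+]$. Setting $\varrho(t)=\tilde\varrho(-t)$ for $t<0$, we obtain a solution of
$$
\p_t\varrho=\DIV(\varrho\nabla w),\qquad-\Delta w+w=\Pi(\varrho)\qquad\text{on }\R\times\T^d .
$$
It has mean $\bar\rho$ at all times and belongs to $C(\R;L^1(\T^d))$ by \cite{DL}.

Let $e=e_h$ with $h(\xi)=\xi$, and put $m(t)=e(\bar\rho)-\int_{\T^d}e(\varrho(t))\diff x$. By Lemma \ref{lem:entropy},
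\begin{equation}\label{eq:gap}
m'(t)=\int_{\T^d}\big(|\nabla w|^2+|\Delta w|^2\big)\diff x\ge0 .
\end{equation}
From \eqref{eq:e_prop} we get $e''=\Pi'/\rho$, which is negative on $[r_-,r_+]$. So for $t\le0$ the quantity $m(t)$ is comparable to $\|\varrho(t)-\bar\rho\|_{L^2}^2$. In particular $m(0)>0$. For $t\ge0$ we have $m(t)\ge m(0)$, and since $e$ is continuous,
\begin{equation}\label{eq:away}
\inf_{t\ge0}\|\varrho(t)-\bar\rho\|_{L^1(\T^d)}>0 .
\end{equation}
For $t\le0$, the variance of $\varrho(t)$ is bounded by a multiple of the variance of $\Pi(\varrho(t))=w-\Delta w$. By Poincar\'e's inequality and \eqref{eq:gap}, $m'\ge cm$ for some $c>0$. It follows that $\varrho(t)\to\bar\rho$ in $L^2(\T^d)$ as $t\to-\infty$. It also follows that
$$
\kappa=\int_{-1}^0\int_{\T^d}|\nabla w|^2\diff x\diff t>0,
$$
since otherwise $m'$ would vanish on $(-1,0)$.

The rescaled functions
$$
u_\sigma(t,x)=\varrho\Big(\frac{t-t_0}\sigma,\frac x{\sqrt\sigma}\Big),\qquad
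W_\sigma(t,x)=w\Big(\frac{t-t_0}\sigma,\frac x{\sqrt\sigma}\Big),\qquad v_\sigma=0
$$
solve \eqref{eq:Brinkman}--\eqref{eq:elliptic}. Their initial data converge to $\bar\rho$ in $L^2_{\loc}(\R^d)$. By periodicity $u_\sigma\weaks\bar\rho$, and \eqref{eq:away} gives (i). Finally,
$$
\int_{t_0-\sigma}^{t_0}\int_B|\nabla W_\sigma|^2\diff x\diff t\to\kappa|B|>0 .
$$
So no subsequence of $|\nabla W_\sigma|^2$ is uniformly integrable on $(t_0/2,T)\times B$, which proves (ii). \qed

\end{document}
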